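\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}

\title{A consistent counterexample to Fuchs' problem\\ on summands of vector groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 20K25; Secondary 16D70, 03E35, 03E55.}
\endgroup

\begin{abstract}
Relative to a supercompact cardinal, it is consistent that $\Z^{\kappa^+}$ has a direct summand which is not a product of groups of rank one, where $\kappa$ is the least measurable cardinal.
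Hence Fuchs' problem on summands of vector groups is independent of ZFC.
We also prove that summands of $\Z^I$ are products of copies of $\Z$ under a condition on $|I|$ which holds whenever $|I|\le\kappa$, and which holds for every $I$ in $L[U]$.
\end{abstract}

\section{Introduction}

Groups are abelian, rings have an identity, and modules are taken on the right.
A \emph{vector group} is a direct product of torsion-free groups of rank one; the basic example is the group $\Z^I$ of all functions $I\longrightarrow\Z$.
An $R$-module $M$ is \emph{slender} if every homomorphism $R^\omega\longrightarrow M$ vanishes on all but finitely many unit vectors.
A set is \emph{non-measurable} if its cardinality is smaller than every measurable cardinal.
General references are \cite{Fuchs} and \cite{EM}.

By the theorem of Baer, Kulikov and Kaplansky, direct sums of torsion-free groups of rank one form a class closed under direct summands.
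Fuchs asked about the corresponding statement for products \cite[Problem~74]{Fuchs}.
Since $\mathbb Q^\omega$ has summands of countably infinite dimension, the question concerns reduced groups.
\par\medskip\noindent
\textbf{Problem.} \emph{Is every direct summand of a reduced vector group a vector group? In particular, is every direct summand of $\Z^I$ isomorphic to some $\Z^J$?}
\par\medskip

For non-measurable index sets the answer is affirmative.
Nunke proved this for $\Z^I$ \cite{Nunke}, and O'Neill proved it for reduced vector groups \cite{ON85,ON90}; see \cite{BBL} for earlier work on their decompositions.
O'Neill also obtained a dual of Kaplansky's theorem: if $I$ is non-measurable and the modules $M_i$ are slender, then each summand of $\prod_{i\in I}M_i$ is isomorphic to a product of summands of countable subproducts \cite[Theorem~3.7]{ON85}.

We show that the restriction on $I$ cannot be removed from any of these three theorems in ZFC.
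\par\medskip\noindent
\textbf{Theorem A} (see Theorem~\ref{thm:construction} and Lemma~\ref{lem:model}). \emph{If ZFC with a supercompact cardinal is consistent, then so is ZFC with the following statement. There is a least measurable cardinal $\kappa$, and for every nonzero slender module $M$ with $|M|<\kappa$, some direct summand of $M^{\kappa^+}$ is not a product of modules of cardinality at most $2^\kappa$. In particular, some direct summand of $\Z^{\kappa^+}$ is not a vector group.}
\par\medskip

A measurable cardinal by itself does not produce such a summand of $\Z^I$.
Call a cardinal $\lambda$ \emph{tame} if every infinite cardinal $\nu\le\lambda$ which carries a uniform countably complete ultrafilter is either measurable or a singular strong limit.
\par\medskip\noindent
\textbf{Theorem B} (see Theorem~\ref{thm:tame}). \emph{If $|I|$ is tame, then every direct summand of $\Z^I$ is isomorphic to some $\Z^J$.}
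\par\medskip

Every cardinal up to and including the least measurable is tame, so for $M=\Z$ the exponent $\kappa^+$ in Theorem~A is the smallest possible.
In the inner model $L[U]$ with a measurable cardinal, all cardinals are tame (Fact~\ref{fact:LU}).
In $L$ there is no measurable cardinal, so the theorems of Nunke and O'Neill apply there to all index sets.
\par\medskip\noindent
\textbf{Corollary.} \emph{Assume that ZFC with a supercompact cardinal is consistent. Then both questions in the Problem are independent of ZFC. The second is also independent of ZFC together with the existence of a measurable cardinal.}
\par\medskip

The summand in Theorem~A is a Boolean power.
Such groups were studied by Balcerzyk \cite{Balcerzyk} and Eda \cite{Eda}, and in connection with compact cardinals by Eda--Abe \cite{EA}.
Our retraction is a $\kappa$-complete version of the Boolean-valued proof of Sikorski's extension theorem \cite{Bell}.
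The outcome resembles the behaviour of the injective Banach spaces $L^\infty(\mu)$ for finite measures, which need not be isomorphic to any $\ell^\infty(I)$ \cite{Rosenthal}.
Summands of $\Z^I$ for large $I$ are also the subject of \cite{ON94}.
We have not been able to consult that paper, and some cases of Theorem~B may be contained in it.

\begin{question}
\leavevmode
The following are not settled here.
\begin{enumerate}
\item Does the existence of a supercompact cardinal, with no preparatory forcing, imply that some summand of some $\Z^I$ is not a vector group?
\item Does Theorem~B extend to all reduced vector groups with a tame number of factors?
\end{enumerate}
\end{question}

\section{Notation and preliminaries}

\paragraph{Products and retracts.}
For a group $A$, put $A^*=\operatorname{Hom}(A,\Z)$.
For $J\subseteq I$, we identify $\Z^J$ with the subgroup of functions in $\Z^I$ vanishing outside $J$, and write $x|_J$ for the projection of $x\in\Z^I$ to $\Z^J$.
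A module $A$ is a \emph{retract} of $B$ if $1_A$ factors through $B$, that is, if $A$ is isomorphic to a direct summand of $B$.
The next lemma is the usual argument of Eilenberg and Pe{\l}czy\'nski.

\begin{lemma}\label{lem:swindle}
Let $\lambda$ be infinite. If each of $A$ and $\Z^\lambda$ is a retract of the other, then $A\cong\Z^\lambda$.
\end{lemma}

\begin{proof}
Put $P=\Z^\lambda$, and write $P\cong A\oplus B$ and $A\cong P\oplus C$.
Then $P\cong P^\omega\cong A^\omega\oplus B^\omega\cong A\oplus P$, while $A\cong P\oplus P\oplus C\cong P\oplus A$.
\end{proof}

\paragraph{Ultrafilters.}
Filters are proper, and ultrafilters may be principal.
A filter is \emph{$\kappa$-complete} if it contains the intersection of any fewer than $\kappa$ of its members; \emph{countably complete} means $\aleph_1$-complete.
An ultrafilter on an infinite cardinal $\nu$ is \emph{uniform} if all its members have cardinality $\nu$.
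If it is also countably complete, then $\nu$ has uncountable cofinality.

For an ultrafilter $\cU$ on $I$ and a function $f:I\longrightarrow Y$, put
\[
 f_*\cU=\{S\subseteq Y\mid f^{-1}(S)\in\cU\},\qquad \|f\|_{\cU}=\min\{|f(C)|\mid C\in\cU\}.
\]

\begin{lemma}\label{lem:size}
Let $\cU$ be countably complete.
Then $\|f\|_{\cU}$ is either $1$ or an infinite cardinal carrying a uniform countably complete ultrafilter.
If $|I|$ is tame, then $\|f\|_{\cU}$ is either $1$ or a strong limit cardinal of uncountable cofinality.
\end{lemma}

\begin{proof}
The cardinal $\|f\|_{\cU}$ is the least size of a member $S$ of the countably complete ultrafilter $f_*\cU$.
If $S$ is finite, then it is a singleton.
Otherwise the restriction of $f_*\cU$ to $S$ is uniform.
The last assertion follows because $\|f\|_{\cU}\le|I|$ and measurable cardinals are strong limits.
\end{proof}

We use the $\Delta$-system lemma in the following form \cite[Theorem~II.1.6]{Kunen80}.

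\begin{fact}\label{fact:delta}
Let $\sigma<\theta$ be infinite cardinals, with $\theta$ regular and $\rho^{<\sigma}<\theta$ for all $\rho<\theta$.
If $|S_\alpha|<\sigma$ for $\alpha<\theta$, then there are a set $S$ and $T\subseteq\theta$ of size $\theta$ such that $S_\alpha\cap S_\beta=S$ for all distinct $\alpha,\beta\in T$.
\end{fact}

\paragraph{The dual of a product.}
If $\cU$ is a countably complete ultrafilter on $I$, then each $x\in\Z^I$ is constant on a member of $\cU$.
Denote this value by $\pi_{\cU}(x)$.
Principal ultrafilters give the coordinate projections $\pi_i$.

\begin{fact}\label{fact:los}
The group $\Z$ is slender.
For every set $I$, the group $(\Z^I)^*$ is free on the maps $\pi_{\cU}$, where $\cU$ runs over the countably complete ultrafilters on $I$.
\end{fact}

The first assertion is due to Specker \cite{Specker}.
The second is due to {\L}o\'s for non-measurable $I$ and to Balcerzyk \cite{Balcerzyk} in general; see also \cite{Eda} and \cite[\S~III.3]{EM}.

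The \emph{support} of $\varphi\in(\Z^I)^*$ is the finite set of ultrafilters occurring in its expansion.
We say that $\varphi$ is \emph{concentrated on} $J\subseteq I$ if $\varphi(x)=\varphi(x|_J)$ for all $x$.
This is so whenever $J$ belongs to every ultrafilter in the support.
If $\varphi$ is concentrated on $J$ and on $J'$, then it is concentrated on $J\cap J'$.

\paragraph{Large cardinals.}
We follow \cite{Jech} for forcing and large cardinals; in particular, measurable cardinals are uncountable.
The least cardinal carrying a nonprincipal countably complete ultrafilter is the least measurable cardinal.
Hence this cardinal and all smaller ones are tame.

A regular uncountable cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$-complete filter, on any set, extends to a $\kappa$-complete ultrafilter.
Such a cardinal is measurable, hence inaccessible.

\begin{fact}[Apter--Gitik \cite{AG}]\label{fact:AG}
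Relative to a supercompact cardinal, it is consistent that the least measurable cardinal $\kappa$ is strongly compact and remains strongly compact after every $\kappa$-directed closed forcing.
\end{fact}

\begin{fact}[Kunen \cite{Kunen70}; see also \cite{Goldberg}]\label{fact:LU}
Suppose that $V=L[U]$, where $U$ is a normal measure on $\kappa$.
Then every nonprincipal countably complete ultrafilter is Rudin--Keisler equivalent to a finite power of $U$, and so contains a set of size $\kappa$.
In particular, every cardinal is tame.
\end{fact}

\section{Main construction}

\paragraph{Setup.}
Let $\kappa$ be inaccessible, and put $\nu=2^\kappa$ and $\lambda=\nu^+$.
Let $\PP=\operatorname{Add}(\kappa,\lambda)$ be the set of partial functions from $\lambda$ to $\{0,1\}$ of size less than $\kappa$, where larger functions are stronger conditions.
This forcing is $\kappa$-directed closed.
Our hypothesis is
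\begin{equation}\label{eq:hyp}
 \text{$\kappa$ is strongly compact, and $\PP$ forces that $\kappa$ is strongly compact.}
\end{equation}
It holds, for example, if $\kappa$ is supercompact and indestructible in the sense of Laver \cite{Laver}.

\begin{lemma}\label{lem:model}
Relative to a supercompact cardinal, it is consistent that the least measurable cardinal $\kappa$ satisfies \eqref{eq:hyp} and $2^\kappa=\kappa^+$.
\end{lemma}

\begin{proof}
Force with $\operatorname{Add}(\kappa^+,1)$ over the model of Fact~\ref{fact:AG}.
This makes $2^\kappa=\kappa^+$ and adds no subsets of $\kappa$, so no smaller cardinal becomes measurable.
Both $\operatorname{Add}(\kappa^+,1)$ and its two-step iteration with $\PP$ are $\kappa$-directed closed.
Hence \eqref{eq:hyp} holds in the extension.
\end{proof}

Fix a ring $R$ and a nonzero slender $R$-module $M$ with $|M|<\kappa$.
Let $A$ be the \emph{Boolean power} of $M$ with respect to $\PP$.
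Its elements are the $\PP$-names forced to denote an element of $M$, two names being identified if they are forced to be equal.
For $a,b\in A$ and $r\in R$, the elements $a+b$ and $ar$ are names for the corresponding sum and scalar multiple.
For $a\in A$ and $m\in M$, put
\[
 O(a,m)=\{p\in\PP\mid p\Vdash a=\check m\}.
\]
For fixed $a$, these sets are pairwise disjoint, their union is dense and open, and they determine $a$.
Thus $A$ may be regarded as a set, and it is an $R$-module in the ground model.

\begin{theorem}\label{thm:construction}
Assume \eqref{eq:hyp}.
Then $A$ is isomorphic to a direct summand of $M^{2^\kappa}$, but it is not isomorphic to a product of modules of cardinality at most $2^\kappa$.
\end{theorem}

We assume \eqref{eq:hyp} for the rest of this section.

\paragraph{The key proposition.}
The index set of the product is supplied by a special case of a theorem of Engelking--Kar{\l}owicz \cite{EK}.

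\begin{lemma}\label{lem:dense}
There is a set $D$ of at most $\nu$ functions $\lambda\longrightarrow\{0,1\}$ such that every $p\in\PP$ is contained in a member of $D$.
\end{lemma}

\begin{proof}
Since $\lambda\le2^\nu$, we can fix distinct subsets $z_\alpha\subseteq\nu$ for $\alpha<\lambda$.
For $s\subseteq\nu$ with $|s|<\kappa$ and $w:\mathcal P(s)\longrightarrow\{0,1\}$, define $g_{s,w}(\alpha)=w(z_\alpha\cap s)$.
Let $D$ consist of these functions.
Then $|D|\le\nu$, because $\nu^{<\kappa}=\nu$ and $\kappa$ is inaccessible.
Given $p$, choose $s$ of size less than $\kappa$ such that the sets $z_\alpha\cap s$ with $\alpha\in\operatorname{dom}p$ are distinct.
Then $p\subseteq g_{s,w}$ for a suitable $w$.
\end{proof}

\begin{lemma}\label{lem:points}
For each $g\in D$ there is a homomorphism $h_g:A\longrightarrow M$ such that $h_g(a)=m$ whenever some $p\in O(a,m)$ is contained in $g$.
\end{lemma}

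\begin{proof}
Consider the nonempty subsets of $\PP$ of the form
\[
 \{q\in O\mid q\supseteq p\},\qquad\text{where $O\subseteq\PP$ is dense open, $p\in\PP$ and $p\subseteq g$.}
\]
An intersection of fewer than $\kappa$ dense open sets is dense open.
A union of fewer than $\kappa$ conditions contained in $g$ is a condition contained in $g$.
Hence these sets generate a $\kappa$-complete filter on the set $\PP$.
Extend it to a $\kappa$-complete ultrafilter $\cU_g$.

Let $a\in A$.
Since $|M|<\kappa$ and $\bigcup_mO(a,m)\in\cU_g$, there is exactly one $m$ with $O(a,m)\in\cU_g$.
Put $h_g(a)=m$.
The inclusions
\[
 O(a,m)\cap O(b,n)\subseteq O(a+b,m+n),\qquad O(a,m)\subseteq O(ar,mr)
\]
show that $h_g$ is a homomorphism.
If $p\in O(a,m)$ and $p\subseteq g$, then $O(a,m)$ contains all extensions of $p$, and so belongs to $\cU_g$.
\end{proof}

\begin{proposition}[The key proposition]\label{prop:split}
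The map $h:A\longrightarrow M^D$, $a\longmapsto(h_g(a))_{g\in D}$, is a split monomorphism.
\end{proposition}

\begin{proof}
For $p\in\PP$, put $D_p=\{g\in D\mid p\subseteq g\}$.
This set is nonempty by Lemma~\ref{lem:dense}.
Let $G\subseteq\PP$ be generic.

\emph{We claim that in $V[G]$ the sets $D_p$ with $p\in G$ generate a $\kappa$-complete filter on $D$.}
Take a sequence of fewer than $\kappa$ members of $G$.
It lies in $V$, since $\PP$ is $\kappa$-closed.
Its union $q$ is therefore a condition.
As $q\subseteq\bigcup G$, we have $q\in G$, and $D_q$ is contained in $D_p$ for every term $p$ of the sequence.
The claim follows.

By \eqref{eq:hyp} and the maximal principle, there is a name $\dot{\cW}$ forced to be a $\kappa$-complete ultrafilter on $D$ extending this filter.
For $x\in M^D$ in the ground model, it is forced that $x$ is constant on a member of $\dot{\cW}$.
Let $\rho(x)\in A$ be a name for that constant value.
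This defines, in the ground model, a map $\rho:M^D\longrightarrow A$.
It is a homomorphism, because $\dot{\cW}$ is forced to be closed under finite intersections.

Let $a\in A$, and let $G$ be generic.
Choose $m\in M$ and $p\in G\cap O(a,m)$.
By Lemma~\ref{lem:points}, the function $h(a)$ has the constant value $m$ on $D_p$, and $D_p$ belongs to the interpretation of $\dot{\cW}$.
Thus both $\rho h(a)$ and $a$ are interpreted as $m$.
Since $G$ was arbitrary, they are forced to be equal.
Hence $\rho h=1_A$.
\end{proof}

\paragraph{Nonexistence of a decomposition into small factors.}

\begin{lemma}\label{lem:few}
If $A\cong\prod_{j\in J}A_j$ and all $A_j$ are nonzero, then $|J|\le\kappa$.
\end{lemma}

\begin{proof}
Suppose that $|J|>\kappa$, and identify $A$ with the product.
For each $j$, choose $0\ne a_j\in A_j\subseteq A$.
Since $a_j$ is not forced to be zero, there are $0\ne m_j\in M$ and $p_j\in O(a_j,m_j)$.
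By Fact~\ref{fact:delta} with $\sigma=\kappa$ and $\theta=\kappa^+$, the domains of $p_j$ form a $\Delta$-system for $\kappa^+$ indices $j$.
There are fewer than $\kappa$ possible restrictions to its root.
So we find distinct indices $j_n$, $n<\omega$, for which the $p_{j_n}$ are pairwise compatible.
Their union is a condition, and is contained in some $g\in D$.
By Lemma~\ref{lem:points}, $h_g(a_{j_n})=m_{j_n}\ne0$ for every $n$.

Let $u:R^\omega\longrightarrow A$ send $(r_n)$ to the element with $j_n$th coordinate $a_{j_n}r_n$ for each $n$, and with all other coordinates zero.
Then $h_gu$ is nonzero on every unit vector.
This contradicts the slenderness of $M$.
\end{proof}

Fix $0\ne m\in M$.
For $\alpha<\lambda$, let $b_\alpha\in A$ be a name which denotes $m$ if the generic function has value $1$ at $\alpha$, and denotes $0$ otherwise.
For $\alpha\ne\beta$, some condition forces $b_\alpha\ne b_\beta$.
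Hence $|A|\ge\lambda>2^\kappa$.
If $A$ were a product of modules of size at most $2^\kappa$, then Lemma~\ref{lem:few} would give $|A|\le(2^\kappa)^\kappa=2^\kappa$, a contradiction.
Together with Proposition~\ref{prop:split} and $|D|\le2^\kappa$, this establishes Theorem~\ref{thm:construction}.
Theorem~A now follows from Lemma~\ref{lem:model}, since $\Z$ is slender and torsion-free groups of rank one are countable.

\section{Products with a tame index set}

This section uses only ZFC.

\begin{theorem}\label{thm:tame}
If $|I|$ is tame, then every direct summand of $\Z^I$ is isomorphic to $\Z^J$ for some set $J$.
\end{theorem}

We argue by induction on $|I|$.
At some cardinals a summand splits into a product of retracts of smaller powers of $\Z$.
At the others, it either is a retract of a smaller power or has $\Z^I$ as a retract.

\paragraph{Decomposition into smaller summands.}
The following is a version of the Kaplansky-type decomposition in \cite[Theorem~3.7]{ON85}.

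\begin{lemma}\label{lem:blocks}
Let $\theta$ be regular and uncountable, and suppose that every countably complete ultrafilter on $I$ contains a set of size less than $\theta$.
Then every summand of $\Z^I$ is isomorphic to a product of summands of groups $\Z^J$ with $|J|<\theta$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent endomorphism of $\Z^I$.
By Fact~\ref{fact:los}, each $\pi_ie$ is concentrated on a set $S_i$ of size less than $\theta$.
Call $J\subseteq I$ \emph{closed} if $S_i\subseteq J$ for all $i\in J$; in this case $e$ maps $\Z^{I\setminus J}$ into itself.
Unions of closed sets are closed, and every point lies in a closed set of size less than $\theta$.
So there is a continuous increasing chain $(I_\alpha)_{\alpha\le\delta}$ of closed sets, from $\varnothing$ to $I$, in which each $J_\alpha=I_{\alpha+1}\setminus I_\alpha$ has size less than $\theta$.

The endomorphisms of $\Z^I$ preserving all the subgroups $\Z^{I\setminus I_\alpha}$ form a ring containing $e$.
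Each member $v$ of this ring induces an endomorphism $v_\alpha$ of
\[
 \Z^{I\setminus I_\alpha}/\Z^{I\setminus I_{\alpha+1}}\cong\Z^{J_\alpha},
\]
and $v\longmapsto v_\alpha$ is a ring homomorphism.
Let $d$ be the idempotent $\prod_\alpha e_\alpha$ of $\Z^I=\prod_\alpha\Z^{J_\alpha}$, and put $u=ed+(1-e)(1-d)$.
Then $ud=ed=eu$, and $u_\alpha=1$ for all $\alpha$.
Therefore
\[
 u(x)|_{J_\alpha}=x|_{J_\alpha}+u(x|_{I_\alpha})|_{J_\alpha}\qquad(\alpha<\delta).
\]
By recursion on $\alpha$, every equation $u(x)=y$ has a unique solution.
Thus $u$ is an automorphism, and it carries $\operatorname{im}d=\prod_\alpha\operatorname{im}e_\alpha$ onto $\operatorname{im}e$.
\end{proof}

\paragraph{Separation of homomorphisms.}
A family $(\psi_t)$ in $(\Z^I)^*$ is \emph{separated} if there are pairwise disjoint sets $J_t\subseteq I$ such that $\psi_t$ is concentrated on $J_t$.
For $\Phi\subseteq(\Z^I)^*$, a \emph{difference from $\Phi$} is a map $\varphi-\varphi'$, where $\varphi,\varphi'\in\Phi$ are distinct.

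We need one lemma for the measurable case.
Its proof uses a count of traces which is familiar from Silver's work on indecomposable ultrafilters \cite{Silver}.

\begin{lemma}\label{lem:unions}
Let $\lambda=|I|$ be tame and measurable, and let $\cD$ be a nonprincipal $\lambda$-complete ultrafilter on $\lambda$.
Let $\cV$ be a countably complete ultrafilter on $I$, and let $B_\alpha\in\mathcal P(I)\setminus\cV$ for $\alpha<\lambda$.
Then there is $T\in\cD$ such that $\bigcup_{\alpha\in S}B_\alpha\notin\cV$ for all $S\subseteq T$ with $|S|<\lambda$.
\end{lemma}

\begin{proof}
\emph{We claim that there is an infinite $\mu<\lambda$ such that $\|f\|_{\cV}\le\mu$ for every $f:I\longrightarrow Y$ with $|Y|<\lambda$.}
If not, there are functions $f_n$ on $I$ for which the cardinals $\nu_n=\|f_n\|_{\cV}$, $n<\omega$, are infinite and strictly increasing.
Put $\nu=\sup_n\nu_n$ and $f=(f_n)_{n<\omega}$.
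By countable completeness,
\[
 \nu\le\|f\|_{\cV}\le\prod_n\nu_n\le2^\nu.
\]
But $\nu$ has countable cofinality, and no cardinal in $(\nu,2^\nu]$ is a strong limit.
This contradicts Lemma~\ref{lem:size}, and the claim follows.

For $\beta<\lambda$, define $f_\beta:I\longrightarrow\mathcal P(\beta)$ by $f_\beta(i)=\{\alpha<\beta\mid i\in B_\alpha\}$.
By the claim, $f_\beta$ takes at most $\mu$ values on some $C_\beta\in\cV$.
For $\alpha<\beta$, the set $B_\alpha\cap C_\beta$ is a union of fibres of the restriction of $f_\beta$ to $C_\beta$.
So there are at most $2^\mu$ such sets, and we can choose $c_\beta:\beta\longrightarrow2^\mu$ with
\[
 c_\beta(\alpha)=c_\beta(\alpha')\iff B_\alpha\cap C_\beta=B_{\alpha'}\cap C_\beta.
\]
Since $2^\mu<\lambda$, for each $\alpha$ there is a value $c(\alpha)$ such that $c_\beta(\alpha)=c(\alpha)$ for $\cD$-almost all $\beta$.
For the same reason, $c$ is constant on some $T\in\cD$.

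Let $S\subseteq T$ have size less than $\lambda$; we may suppose that it has an element $\alpha_0$.
By $\lambda$-completeness, there is $\beta>\sup S$ such that $c_\beta$ agrees with $c$ on $S$.
Then $C_\beta\cap\bigcup_{\alpha\in S}B_\alpha=C_\beta\cap B_{\alpha_0}\notin\cV$.
Since $C_\beta\in\cV$, the union is not in $\cV$.
\end{proof}

\begin{proposition}\label{prop:separated}
Let $\lambda=|I|$ be tame, and either measurable or a singular strong limit.
For every $\Phi\subseteq(\Z^I)^*$ of size $\lambda$, there is a separated family of $\lambda$ differences from $\Phi$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda$ is measurable, and fix $\cD$ as in Lemma~\ref{lem:unions}.
By Fact~\ref{fact:los}, there are distinct elements of $\Phi$ of the form
\[
 \varphi_\alpha=\sum_{k=1}^n n_k\,\pi_{\cU_{\alpha,k}}\qquad(\alpha<\lambda),
\]
where $n$ and the integers $n_k$ do not depend on $\alpha$.
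Let $K$ be the set of those $k$ for which $\alpha\longmapsto\cU_{\alpha,k}$ is not constant on any member of $\cD$.
For $k\in K$, define a countably complete ultrafilter on $I$ by
\[
 \cV_k=\bigl\{C\subseteq I\bigm|\{\alpha<\lambda\mid C\in\cU_{\alpha,k}\}\in\cD\bigr\}.
\]
Choose $T_0\in\cD$ on which $\cU_{\alpha,k}$ is constant for each $k\notin K$, and on which $\cU_{\alpha,k}\ne\cV_l$ for all $k,l\in K$.

For $\alpha\in T_0$, take $B_{\alpha kl}\in\cU_{\alpha,k}\setminus\cV_l$ and put $B_\alpha=\bigcup_{k\in K}\bigcap_{l\in K}B_{\alpha kl}$.
Then $B_\alpha\in\cU_{\alpha,k}$ and $B_\alpha\notin\cV_k$ for all $k\in K$.
For $\alpha\notin T_0$, put $B_\alpha=\varnothing$.
Applying Lemma~\ref{lem:unions} to each $\cV_k$, we obtain $T\subseteq T_0$ in $\cD$ such that no union of fewer than $\lambda$ sets $B_\alpha$ with $\alpha\in T$ belongs to any $\cV_k$.

Choose distinct $\alpha_\xi\in T$ for $\xi<\lambda$ by recursion, as follows.
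The set $E_\xi=\bigcup_{\zeta<\xi}B_{\alpha_\zeta}$ belongs to no $\cV_k$.
Hence $\cD$-almost all $\alpha$ satisfy $E_\xi\notin\cU_{\alpha,k}$ for every $k\in K$.
Let $\alpha_\xi$ be a new element of $T$ with this property.
The sets $J_\xi=B_{\alpha_\xi}\setminus E_\xi$ are pairwise disjoint, and $J_\xi\in\cU_{\alpha_\xi,k}$ for $k\in K$.
In a difference $\varphi_{\alpha_\xi}-\varphi_{\alpha_\zeta}$ the terms with $k\notin K$ cancel, so it is concentrated on $J_\xi\cup J_\zeta$.
Grouping the indices $\xi<\lambda$ into disjoint pairs gives the required family.

Now suppose that $\lambda$ is a singular strong limit.

\emph{We claim that for each infinite $\mu<\lambda$ there is a separated family of $\theta=(2^{2^\mu})^+$ differences from $\Phi$.}
Take distinct $\varphi_\alpha\in\Phi$ for $\alpha<\theta$, and let $X$ be the union of their supports.
There are $\theta$ subsets of $I$ such that any two distinct members of $X$ disagree on one of them.
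Their characteristic functions give a map $f:I\longrightarrow Y=\{0,1\}^\theta$ such that $\cU\longmapsto f_*\cU$ is injective on $X$.
No cardinal in $(\mu,2^\theta]$ is a strong limit, so $\|f\|_{\cU}\le\mu$ for $\cU\in X$ by Lemma~\ref{lem:size}.
Thus there is $S_\alpha\subseteq Y$ of size at most $\mu$ which belongs to $f_*\cU$ for every $\cU$ in the support of $\varphi_\alpha$.
By Fact~\ref{fact:delta} with $\sigma=\mu^+$, we may assume that $S_\alpha\cap S_\beta=S$ for all $\alpha\ne\beta$.

Write $\varphi_\alpha=\varphi'_\alpha+\varphi''_\alpha$, where $\varphi'_\alpha$ collects the terms with $S\in f_*\cU$.
At most $2^{2^\mu}$ members $\cU$ of $X$ satisfy $S\in f_*\cU$.
Passing again to $\theta$ indices, we may assume that $\varphi'_\alpha$ does not depend on $\alpha$.
The maps $\varphi''_\alpha$ are concentrated on the pairwise disjoint sets $f^{-1}(S_\alpha\setminus S)$.
Grouping the indices into disjoint pairs proves the claim.

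It remains to combine these families.
Put $\chi=\operatorname{cf}\lambda$.
The claim gives regular cardinals $\theta_\xi>\chi^+$, for $\xi<\chi$, with supremum $\lambda$, and for each $\xi$ a separated family of $\theta_\xi$ differences.
Index it as
\[
 \psi_{\xi,\tau,t}\qquad(\tau<\chi^+,\ t<\theta_\xi),
\]
and let $\psi_{\xi,\tau,t}$ be concentrated on $J_{\xi,\tau,t}$, where these sets are pairwise disjoint for fixed $\xi$.
Define
\[
 g(i)=\sup\{\tau<\chi^+\mid i\in J_{\xi,\tau,t}\text{ for some $\xi$ and $t$}\}\qquad(i\in I).
\]
Each $\xi$ contributes at most one $\tau$, so $g$ maps $I$ into $\chi^+$.
By Lemma~\ref{lem:size}, every countably complete ultrafilter on $I$ contains a set on which $g$ takes at most $\chi$ values, and hence is bounded below $\chi^+$.
So each $\psi_{\xi,\tau,t}$ is concentrated on $\{i\mid g(i)\le\gamma\}$ for some $\gamma<\chi^+$.
Since $\theta_\xi>\chi^+$ is regular, one bound $\gamma_{\xi,\tau}$ works for all $t$ in a set $T_{\xi,\tau}$ of size $\theta_\xi$.

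By recursion, choose $\tau_\zeta<\chi^+$ for $\zeta<\chi$ such that $\tau_\zeta>\gamma_{\xi,\tau_\xi}$ whenever $\xi<\zeta$.
For $\xi<\chi$ and $t\in T_{\xi,\tau_\xi}$, the map $\psi_{\xi,\tau_\xi,t}$ is concentrated on
\[
 J'_{\xi,t}=\{i\in J_{\xi,\tau_\xi,t}\mid g(i)\le\gamma_{\xi,\tau_\xi}\}.
\]
For fixed $\xi$, these sets are pairwise disjoint.
For $\xi<\zeta$, we have $g\ge\tau_\zeta>\gamma_{\xi,\tau_\xi}$ on $J'_{\zeta,s}$, so $J'_{\xi,t}\cap J'_{\zeta,s}=\varnothing$.
We have obtained a separated family of size $\sum_{\xi<\chi}\theta_\xi=\lambda$.
\end{proof}

\paragraph{The induction.}
Let $A$ be the image of an idempotent endomorphism $e$ of $\Z^I$, where $\lambda=|I|$ is tame.
All smaller cardinals are tame, and we assume Theorem~\ref{thm:tame} for them.
For countable $I$ the theorem is Nunke's \cite{Nunke}, so let $\lambda$ be uncountable.

If $\lambda$ is regular and not measurable, put $\theta=\lambda$.
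If $\lambda$ is singular and not a strong limit, choose $\mu<\lambda$ with $2^\mu\ge\lambda$, and put $\theta=\mu^+$.
In both cases, tameness and Lemma~\ref{lem:size}, applied to the identity of $I$, show that every countably complete ultrafilter on $I$ contains a set of size less than $\theta$.
As $\theta\le\lambda$, Lemma~\ref{lem:blocks} and the induction hypothesis show that $A$ is a product of copies of $\Z$.

We are left with the case that $\lambda$ is measurable or a singular strong limit.
The maps
\[
 A\longrightarrow\Z^{A^*},\quad a\longmapsto(\varphi(a))_{\varphi\in A^*},
 \qquad\qquad
 \Z^{A^*}\longrightarrow A,\quad y\longmapsto e\bigl((y(\pi_i|_A))_{i\in I}\bigr)
\]
exhibit $A$ as a retract of $\Z^{A^*}$.
So the induction hypothesis applies if $|A^*|<\lambda$.

Assume that $|A^*|\ge\lambda$.
The map $\varphi\longmapsto\varphi e$ embeds $A^*$ in $(\Z^I)^*$.
By Fact~\ref{fact:los}, $A^*$ is therefore free, and its rank is at least $\lambda$.
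Apply Proposition~\ref{prop:separated} to the images of $\lambda$ elements of a basis.
We get maps $\psi_t\in A^*$ for $t<\lambda$, each a difference of two distinct basis elements, such that the $\psi_te$ are concentrated on pairwise disjoint sets $J_t$.
No $\psi_t$ is divisible in $A^*$ by an integer greater than $1$, so each is surjective.
Hence there is $x_t\in\Z^{J_t}$ with $\psi_te(x_t)=1$.
Since the $J_t$ are disjoint, we can define
\[
 \Z^\lambda\longrightarrow A,\quad(n_t)_{t<\lambda}\longmapsto e\Bigl(\sum_{t<\lambda}n_tx_t\Bigr),
 \qquad\qquad
 A\longrightarrow\Z^\lambda,\quad a\longmapsto(\psi_t(a))_{t<\lambda},
\]
where the sum is taken coordinatewise.
Their composite is the identity of $\Z^\lambda$, because $\psi_te$ is concentrated on $J_t$.
Lemma~\ref{lem:swindle} now gives $A\cong\Z^\lambda$, and Theorem~\ref{thm:tame} follows.

\end{document}
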